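# Smaller compressions for Turán's Clique, and their limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ have $n$ vertices and at least $t_r(n)-k$ edges, and put $\xi=\lfloor n/r\rfloor$. Fomin, Golovach, Sagunov and Simonov reduced the question whether $G$ contains $K_{r+1}$ to a Clique instance on $5k$ vertices. We give a linear-time reduction to $3k$ vertices in which the clique sought has size at most $3k/\xi+1$. This lowers the exponent of the running time to $O(k\log(3\xi)/\xi)$. We also give a polynomial-time reduction to $O(k\log k/\sqrt\xi)$ vertices. The power of $\xi$ in this bound is optimal unless coNP ⊆ NP/poly. Both reductions extend to larger cliques. Finally, we answer their questions about linear compression in the negative, unless NP has quasi-polynomial algorithms.

## 1. Introduction

Let $t_r(n)$ be the number of edges of the balanced complete $r$-partite graph on $n$ vertices. The following problems were introduced in [1].

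**Turán's Clique.** The input is a graph $G$ with $n$ vertices and $m\ge t_r(n)-k$ edges, and integers $1\le r,\ell\le n$ and $k\ge0$. Does $G$ have a clique of size $\ell$?

**Turán's Independent Set.** The input is an $n$-vertex graph of average degree $d$ and an integer $t\ge1$. Is there an independent set of size at least $n/(d+1)+t$?

For the first problem, put
$$\xi=\lfloor n/r\rfloor,\qquad \tau=\max\{\ell-r,0\},\qquad \kappa=k+\max\{\tau-1,0\}\binom{\xi+1}{2}.$$
In particular, **$\kappa=k$ when $\ell\le r+1$.** A *compression* is a deterministic polynomial-time reduction to an instance $(G',\ell')$ of Clique, or equivalently of Independent Set. As in [1], we measure it by the number of vertices of $G'$. Logarithms are to base 2.

### Previous results

Fomin, Golovach, Sagunov and Simonov [1] proved the following.

- For $\ell\le r+1$ there is a linear-time compression to $5k$ vertices. This is their main theorem, and it gives running time $2.49^k(n+m)$.
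- In general there is a compression to $O(\tau\xi^2+k)$ vertices. For Turán's Independent Set there is one to $O(td^2)$ vertices.

They asked whether there are compressions linear in $\xi,\tau,k$, or linear in $d,t$. They also asked for the correct dependence of the running time on $\xi$. Their bounds on its exponent were $\sqrt\xi$ and $\xi^2$.

For $\ell=r+1$, Hou, Liu and Zhao [2] obtained time $(r+4)n^2$ when $n\ge\max\{6r^2,30kr\}$, and asked for the optimal range of $k$. I know of no earlier improvement of the compression bounds.

Preprints of October 2026 announce that the Exponential Time Hypothesis (ETH) is false; see the accounts in [3, 4]. Combined with [1], this gives time $2^{o(k)}n^{O(1)}$ for $\ell\le r+1$. The announced algorithms do not save a fixed power in the exponent [4]. Nothing below assumes either ETH or its failure.

### New results

**Theorem 1.** Turán's Clique has an $O(n+m)$-time compression with
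$$|V(G')|\le3\kappa\qquad\text{and}\qquad \ell'\le 3\kappa/\xi+1.$$
It can be solved in time $O(n+m)+(3\xi)^{3\kappa/\xi}\kappa^{O(1)}$.

For $\ell\le r+1$ this has three consequences.

- Any Clique algorithm can be run on $3k$ vertices instead of $5k$. For example, the $1.1996^N N^{O(1)}$ algorithm of [5] gives time $O(n+m+1.73^k)$.
- If $\xi\ge k^\gamma$ for a fixed $0<\gamma\le 1$, the exponent of the running time is $O(k^{1-\gamma}\log k)$, which saves a fixed power.
- The time is polynomial whenever $k=O(n/r)$. It is linear when $k<2\xi/3$, since then $\ell'\le2$. This range contains that of [2].

**Theorem 2.** Turán's Clique has a compression to $O\big(\kappa\log(\kappa+2)/\sqrt\xi\big)$ vertices.

**Corollary 3.** Put $D=d+1$. Turán's Independent Set has a compression to $O(tD^{3/2}\log(tD+1))$ vertices. It can be solved in time $O(n^2)+2^{O(tD\log(D+1))}$.

The next theorem shows that the range $k=O(n/r)$ and the power $\sqrt\xi$ are best possible.

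**Theorem 4.** Consider Turán's Clique with $\ell=r+1$.

(a) It is W[1]-complete with parameter $\lceil k/\xi\rceil$. Moreover, let $f$ be computable, nondecreasing and unbounded. If instances with $k\le f(n)\xi$ can be solved in polynomial time, then FPT = W[1].

(b) If it has a compression to $O(k(\log k)^c/\xi^{1/2+\varepsilon})$ vertices for some $c,\varepsilon>0$, even just for $k\ge2\xi$, then coNP ⊆ NP/poly.

The last theorem addresses the questions of [1].

**Theorem 5.** Consider Turán's Clique with $\tau=2$ and $k=0$.

(a) A compression to $O(\xi)$ vertices implies $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.

(b) A compression to $o(\xi\log\xi)$ vertices implies $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^\varepsilon})$ for every $\varepsilon>0$.

(c) An algorithm with time $2^{O(\xi^{1-\varepsilon})}n^{O(1)}$, where $0<\varepsilon<1$, decides satisfiability of CNF formulas of length $L$ in time $2^{O(L^{1-\varepsilon})}$.

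The same statements hold for Turán's Independent Set with $t=1$, with $d$ in place of $\xi$.

The conclusion of (c) contradicts the Satisfiability Hypothesis of Stearns and Hunt [6], which the announced algorithms do not refute [4]. Theorem 1 gives exponent $O(\xi\log\xi)$ in this case. So under that hypothesis the correct power of $\xi$ in the exponent is 1.

### Sources of ideas

The greedy partition is Erdős's [7], as used in [1]. We add a tie-breaking rule that lets us combine it with the *struction* of Ebenegger, Hammer and de Werra [8]. Lemma 7 is related to the stability theorems in [9, 10], but does not use them. Checking a list by nondeterministically sorting it is a standard device. The composition for Theorem 4(b) follows the two-dimensional scheme of Dell and Marx [11]. Theorem 5 uses grouping of variables, as in Traxler [12], and alternates self-reduction with compression, in the spirit of Chen, Flum and Müller [13].

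## 2. The greedy partition

We work with independent sets. Write $e(H)$ for the number of edges of a graph $H$ and $\alpha(H)$ for its independence number. In Sections 2–4, $H$ has $n$ vertices, and the integers $\ell,q\ge1$ and $\kappa\ge0$ satisfy
$$e(H)-qn+(\ell-1)\binom{q+1}2\le\kappa. \tag{1}$$
The question is whether $\alpha(H)\ge\ell$. If an algorithm finds the answer, it outputs the graph with no vertices, with target 0 for yes and 1 for no. Define
$$g(s)=\frac{s(s-1)}2-qs+\binom{q+1}2=\frac{(s-q)(s-q-1)}2 .$$
This function is nonnegative at integers.

Both of our problems satisfy (1).

*Turán's Clique.* Take $H=\overline G$, $q=\xi$, and $\kappa$ as in the introduction. The complement of the Turán graph has
$$r\binom\xi2+(n-r\xi)\xi=\xi n-r\binom{\xi+1}2 \tag{2}$$
edges, and $H$ has at most $k$ more. This gives (1).

*Turán's Independent Set.* Let $H$ be the input graph, and take
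$$\ell=\lceil n/D\rceil+t,\qquad q=\lfloor D\rfloor,\qquad \kappa=t\binom{q+1}2. \tag{3}$$
Since $\ell-1\le n/D+t$, the left side of (1) is at most $(n/D)g(D)+\kappa$. Also $g(D)\le0$, because $q\le D<q+1$.

### Construction

Start with $H_1=H$. At step $i$, call a vertex of $H_i$ *marked* if it has an $H$-neighbour outside $H_i$. Choose a vertex $v_i$ of minimum degree in $H_i$, **taking an unmarked one if possible**. Set
$$V_i=N_{H_i}[v_i],\qquad H_{i+1}=H_i-V_i.$$
Continue until no vertices remain. This takes time $O(n^2)$.

The vertices $v_i$ are independent, so if there are at least $\ell$ of them we answer yes. Otherwise put $R=\ell-1$ and append empty parts to obtain $V_1,\dots,V_R$. Define:

- $s_i=|V_i|$;
- $a_i$, the number of nonadjacent pairs in $V_i$;
- $b_i$, the number of edges from $V_i$ to later parts;
- $c_i$, the number of vertices of $V_i$ that are marked at step $i$;
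- $x_i=\sum_{u\in V_i}\big(\deg_{H_i}(u)-(s_i-1)\big)$.

Every term of $x_i$ is nonnegative, by the choice of $v_i$. Summing degrees over $V_i$ gives $b_i=2a_i+x_i$. Every marked vertex is the later end of an edge between two parts. Hence
$$\sum_i c_i\le\sum_i b_i=\sum_i(2a_i+x_i). \tag{4}$$
Also $e(H)=\sum_i\big(\binom{s_i}2-a_i+b_i\big)$. Substituting this into (1) gives
$$\sum_{i=1}^R\big(g(s_i)+a_i+x_i\big)\le\kappa. \tag{5}$$
In particular, at most $2\kappa$ edges join different parts.

## 3. Proof of Theorem 1

**Lemma 6.** Under (1), one can compute in time $O(n^2)$ an equivalent Independent Set instance $(F,\ell')$ with $|V(F)|\le3\kappa$ and $\ell'\le3\kappa/q+1$.

*Proof.* Call a nonempty part $V_i$ *folded* if $v_i$ is unmarked and $a_i<s_i$. For a folded part, $N_H[v_i]=V_i$. Let $\rho$ be the number of folded parts, and fix a linear order on $V(H)$.

The graph $F$ has two kinds of vertices:

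- each vertex $u$ of an unfolded part, with *support* $\{u\}$;
- each pair $(u,w)$ of nonadjacent vertices $u<w$ in the same folded part, with support $\{u,w\}$.

Distinct pairs $(u,w)$ and $(u',w')$ from the same folded part are adjacent exactly when $u\ne u'$ or $ww'\in E(H)$. Any other two vertices of $F$ are adjacent exactly when $H$ has an edge between their supports. Put $\ell'=\ell-\rho$.

*Equivalence.* We show that $\alpha(H)=\alpha(F)+\rho$.

Let $I$ be independent in $H$. Whenever $I$ meets a folded part in $\{u<w_1<\dots<w_j\}$, with $j\ge0$, replace these vertices by $(u,w_1),\dots,(u,w_j)$. The result is independent in $F$ and has size at least $|I|-\rho$.

Conversely, let $J$ be independent in $F$. If $J$ contains $j\ge1$ pairs from a folded part, they have the same first entry, and their supports form an independent set of size $j+1$. So the union of all supports of $J$ is independent in $H$. For each folded part that contributes nothing to $J$, add $v_i$. This preserves independence because $N_H[v_i]=V_i$. The resulting set has size $|J|+\rho$.

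*Number of vertices.* If $v_i$ is unmarked, then $V_i$ contributes $\min\{a_i,s_i\}\le a_i$ vertices to $F$.

If $v_i$ is marked, the tie-breaking rule shows that every unmarked vertex of $V_i$ has degree greater than $s_i-1$ in $H_i$. There are at most $x_i$ such vertices, so $V_i$ contributes $s_i\le c_i+x_i$ vertices. By (4) and (5),
$$|V(F)|\le\sum_i(a_i+c_i+x_i)\le\sum_i(3a_i+2x_i)\le3\kappa. \tag{6}$$

*The target.* For every $s$ we have $s+2g(s)=q+(s-q)^2\ge q$. There are $R-\rho=\ell'-1$ unfolded parts, counting the empty ones. Summing over them and using (5) and (6),
$$q(\ell'-1)\le|V(F)|+2\sum_i g(s_i)\le\sum_i\big(3a_i+2x_i+2g(s_i)\big)\le3\kappa.$$

Finally, $|V(F)|\le n$ and each adjacency of $F$ can be tested in constant time. So the construction takes time $O(n^2)$. ∎

To obtain time $O(n+m)$ for Turán's Clique, we treat some cases separately.

- If $\ell\le2$, solve the instance directly.
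- If $n\le3k$, return the input. Its target is small enough, since $\xi(\ell-1)\le n+\xi\max\{\tau-1,0\}\le3\kappa$.
- If $r=1$ and $\ell\ge3$, return the input. Here $\xi=n$ and $\kappa\ge(\ell-2)n$, so both bounds hold.

In all other cases $m\ge\lfloor n^2/4\rfloor-n/3$, so $n^2=O(n+m)$. We apply Lemma 6 and complement its output.

It remains to solve the output. It has $N\le3\kappa$ vertices and, unless it is trivial, target $j+1$ with $0\le j\le3\kappa/q$. By the binomial theorem,
$$\binom N{j+1}\le N\binom Nj\le Nq^j(1+1/q)^N\le3\kappa\,(3q)^{3\kappa/q}. \tag{7}$$
Exhaustive search therefore gives the stated running time. ∎

## 4. Proof of Theorem 2 and Corollary 3

Given a partition of a graph into cliques, call an edge *external* if it joins different cliques.

**Lemma 7.** There is an absolute integer constant $C\ge2$ with the following property. Under (1), one can compute in polynomial time an equivalent instance $(F,\ell')$ and a partition of $F$ into at most $C\kappa/q$ nonempty cliques. The number of vertices plus the number of external edges is at most $C\kappa$.

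*Proof.* Use the partition of Section 2. Call $V_i$ *typical* if $q/2\le s_i\le3q$. Every other part, including an empty one, has $g(s_i)\ge\max\{s_i,q\}^2/8$. By (5), there are at most $8\kappa/q^2$ atypical parts. In total they have at most $8\kappa/q$ vertices and at most $4\kappa$ internal edges.

In each typical part, take a maximal family of disjoint nonadjacent pairs. Let $\mu$ be the total number of these pairs.

Form a random set $S$ as follows. Independently in each typical part, choose a uniformly random vertex, and include it together with its partner if it has one. Then
$$\mathbb E|S|\ge R-\frac{8\kappa}{q^2}+\frac{2\mu}{3q}.$$
Each vertex belongs to $S$ with probability at most $4/q$. Every edge of $H[S]$ joins different parts, so $\mathbb E\,e(H[S])\le2\kappa(4/q)^2$. Deleting one end of each such edge gives
$$\alpha(H)\ge R+\frac{2\mu}{3q}-\frac{40\kappa}{q^2}.$$
If $\mu>60\kappa/q$, then $\alpha(H)>R$ and we answer yes. Randomness is used only to justify this answer.

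Otherwise, let $X$ consist of all paired vertices and all vertices of atypical parts. Then $|X|\le128\kappa/q$. For typical $V_i$, the set $Q_i=V_i\setminus X$ contains $v_i$ and is a clique by maximality. Partition $H$ into these cliques and the singletons of $X$. The number of external edges is at most
$$2\kappa+4\kappa+3q\cdot2\mu\le366\kappa .$$

If some vertex of $Q_i$ meets no external edge, its closed neighbourhood is the clique $Q_i$. Deleting $Q_i$ then lowers the independence number by exactly one. Delete all such $Q_i$, lower the target accordingly, and call the result $(F,\ell')$.

Every vertex of a remaining $Q_i$ was an end of an external edge. So these cliques contain at most $732\kappa$ vertices in total. At most $\mu$ of them differ from $V_i$, and each of the others has at least $q/2$ vertices. Hence there are $O(\kappa/q)$ of them. Adding the singletons of $X$ proves the lemma. ∎

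The next lemma stores most of such a graph in the edges of a graph with fewer vertices.

**Lemma 8.** Let $F$ be partitioned into $K\ge1$ nonempty cliques. Suppose that the number of vertices plus the number of external edges is at most $M$, where $M\ge2$. Let $1\le\theta\le M$ be an integer. Then any Independent Set instance $(F,\ell')$ can be reduced, in time polynomial in $M$, to one on
$$O(M/\theta+K\theta\log^2M)$$
vertices.

*Proof.* We may assume $1\le\ell'\le K$. We build a CNF formula and then convert it to a graph.

*Pages.* Name the vertices by distinct nonzero strings of $w=\lceil\log(M+1)\rceil$ bits. Call a vertex *heavy* if it meets at least $\theta$ external edges, and *light* otherwise. Every vertex $u$ has a *record* $(u,0)$. A light vertex $u$ also has a record $(u,v)$ for each external edge $uv$. So each vertex has at most $\theta$ records, and there are at most $2M$ records in total.

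Distribute the records of each clique among *pages*. Each heavy vertex gets its own page. For the light vertices, add all records of one vertex at a time, and start a new page once the current one has at least $\theta$ records. Also give each clique one blank page. Pad every page with $(0,0)$ to exactly $2\theta$ records. There are at most $2M/\theta$ heavy vertices, so there are at most $4M/\theta+2K$ pages.

*Variables.* Use a Boolean variable $y_P$ for each page $P$. For the $i$th clique, use a *register* of $4\theta w$ variables, large enough for one page, and a string $z_i$ of $w$ variables.

*Two-literal clauses.* Impose the following conditions.

1. If $P$ is a page of clique $i$ and $y_P$ is true, then register $i$ equals $P$. This is one two-literal clause for each bit of $P$.
2. If $P$ and $P'$ are the pages of two adjacent heavy vertices, then $\neg y_P\vee\neg y_{P'}$.

*A circuit.* Impose four more conditions.

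3. Each clique has a page $P$ with $y_P$ true.
4. Each $z_i$ is the first entry of a record in register $i$.
5. At least $\ell'$ of the $z_i$ are nonzero.
6. If register $i$ contains a record $(z_i,v)$ with $v\ne0$, then $v\notin\{z_1,\dots,z_K\}$.

Conditions 3–5 can be checked with $O(M/\theta+K\theta w)$ gates of fan-in at most two.

For condition 6, form a list of $K+2K\theta$ tagged names. It contains each $z_i$ with tag 0. For each record $(u,v)$ in register $i$, it contains an entry with tag 1, whose name is $v$ if $u=z_i$ and is 0 otherwise. Condition 6 says that no nonzero name occurs with both tags.

Pad the list with zero names so that its length is a power of two. Pass it through a permutation network whose switches are set by new Boolean variables. We use the fact that on $2^a$ inputs there is an explicit network of $O(a2^a)$ two-way switches that realizes every permutation [14]. Check that the output is sorted by name, and that consecutive entries with the same nonzero name have the same tag. Some switch setting passes this check exactly when condition 6 holds. Since $K\theta\le M^2$, this uses $O(K\theta w^2)$ gates and switch variables.

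*Correctness.* Suppose $F$ has an independent set of size $\ell'$. In each clique that it meets, let $z_i$ be its vertex and select the page of that vertex. In every other clique, put $z_i=0$ and select the blank page. Copy the selected pages into the registers. All six conditions hold.

Conversely, suppose the six conditions hold. By 1, 3 and 4, each nonzero $z_i$ is a vertex of clique $i$ whose page is selected and equals register $i$. Suppose $z_i$ and $z_j$ are adjacent. If both are heavy, condition 2 fails. If, say, $z_i$ is light, then $(z_i,z_j)$ is in register $i$ and condition 6 fails. So the nonzero $z_i$ form an independent set, which has size at least $\ell'$ by condition 5.

*Conversion to a graph.* Express the circuit in CNF using one new variable and $O(1)$ clauses of size at most three per gate, and a clause asserting its output. Then build a graph as follows.

- For each variable, create two adjacent vertices labelled by its two literals.
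- For each clause $A\vee B$ from conditions 1 and 2, join $\neg A$ to $\neg B$. This creates no vertices.
- For each circuit clause, create a clique with one vertex per literal. Join each of these vertices to the variable vertex labelled by the opposite literal.

The formula is satisfiable exactly when some independent set meets every variable pair and every clause clique. So we take the number of these pairs and cliques as the target. The graph has $O(M/\theta+K\theta w^2)$ vertices. ∎

**Proof of Theorem 2.** We show that every instance satisfying (1) compresses to $O(\kappa L/\sqrt q)$ vertices, where $L=\log(\kappa+2)$.

If $\sqrt q<L$, Lemma 6 suffices. Otherwise apply Lemma 7. If no cliques remain, the instance is solved. If $K\ge1$ cliques remain, then $q\le C\kappa$. So we may apply Lemma 8 with $M=C\kappa$ and $\theta=\lfloor\sqrt q/L\rfloor$. The number of vertices is
$$O\Big(\frac{\kappa L}{\sqrt q}+\frac\kappa q\cdot\frac{\sqrt q}L\cdot L^2\Big)=O\Big(\frac{\kappa L}{\sqrt q}\Big).$$
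Taking $q=\xi$ proves the theorem. ∎

**Proof of Corollary 3.** The parameters (3) satisfy $q\le D$, $\kappa/q\le tD$ and $\kappa/\sqrt q\le tD^{3/2}$. The preceding proof gives the compression. Lemma 6 and (7) give the running time. ∎

## 5. Lower bounds

### 5.1 An embedding

Let $F$ be partitioned into cliques $W_1,\dots,W_K$, where $K\ge2$ and empty cliques are allowed. Let $E$ be the number of external edges. An *independent transversal* is an independent set that meets every $W_i$.

Take integers $R\ge K$ and $\xi\ge1$ with $|W_i|\le\xi/2$ for all $i$. Construct $H$ in three steps.

1. Enlarge each $W_i$ to a clique of size $\xi$ by adding *padding vertices*.
2. Add $R-K$ isolated copies of $K_\xi$.
3. Add a vertex $z$ adjacent to exactly the padding vertices.

An independent set of size $R+1$ must contain $z$ and one vertex from each of the $R$ cliques. Hence $\alpha(H)\ge R+1$ if and only if $F$ has an independent transversal. Moreover,
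$$n=R\xi+1,\qquad e(H)=R\binom\xi2+E',\qquad \xi\le E'\le E+K\xi. \tag{8}$$
The lower bound on $E'$ holds because there are at least $K\xi/2$ padding vertices.

### 5.2 Proof of Theorem 4

Suppose $|V(F)|\ge2$. Take $R=K$ and any $\xi\ge|V(F)|^2$. By (2) and (8), $\overline H$ is a valid instance of Turán's Clique with
$$r=K,\qquad \ell=K+1,\qquad \lfloor n/r\rfloor=\xi,\qquad k=(K+1)\xi. \tag{9}$$

**(a)** Theorem 1 reduces the problem to Clique with target at most $3k/\xi+1$, so it is in W[1]. The independent transversal problem with parameter $K$ is Multicoloured Independent Set, which is W[1]-hard [15]. So (9) gives hardness.

For the second statement, choose the least $\xi\ge|V(F)|^2$ with $f(\xi)\ge K+1$. Then $k\le f(n)\xi$, and $\xi$ is at most $|V(F)|^2$ plus a computable function of $K$. A polynomial-time algorithm for these instances would therefore put Multicoloured Independent Set in FPT.

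**(b)** We use the following case of the complementary witness lemma of Dell and van Melkebeek [16].

> Let $T(s)$ be a positive power of $s$. Suppose a polynomial-time algorithm maps any $T(s)$ instances of 3-SAT, each of length at most $s$, to one Clique instance of $O(T(s)\log T(s))$ bits. Suppose the output is a yes-instance exactly when some input is satisfiable. Then coNP ⊆ NP/poly.

Assume without loss of generality that $\varepsilon<1/2$. Put $N=s^{\lceil2/\varepsilon\rceil}$ and $T(s)=N^2$. Index the formulas as $\varphi_{ab}$ with $a,b\in[N]$. By renaming variables and repeating literals and clauses, we may assume that each uses variables $1,\dots,s$ and has $s$ clauses of three literals.

Let $F$ have the following $K=2s$ cliques.

- For each clause index $j$, take the vertices $(a,j,p)$ with $a\in[N]$ and $p\in[3]$.
- For each variable index $i$, take the vertices $[b,i,v]$ with $b\in[N]$ and $v\in\{0,1\}$.

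Join clause vertices with different values of $a$, and join variable vertices with different values of $b$. Join $(a,j,p)$ to $[b,i,v]$ if setting variable $i$ to $v$ falsifies the $p$th literal of clause $j$ of $\varphi_{ab}$.

An independent transversal amounts to a choice of one $a$, one $b$, an assignment, and a true literal in each clause of $\varphi_{ab}$. So it exists exactly when some formula is satisfiable.

The graph $F$ has $5sN$ vertices. Apply (9) with $\xi=(5sN)^2$, and then the supposed compression. Written as an adjacency matrix, the output has
$$O\big(s^2\xi^{1-2\varepsilon}(\log k)^{2c}\big)=O\big(s^4N^{2-4\varepsilon}(\log s)^{2c}\big)=O(N^2)$$
bits. The quoted lemma applies. ∎

### 5.3 Proof of Theorem 5

We first show that a somewhat sparse graph on $N$ vertices can be encoded with $\xi$ much smaller than $N$.

**Lemma 9.** Let $N$ exceed a sufficiently large absolute constant, and let $h$ be an integer with $1\le h\le(\log N)/10$. Let $J$ be a graph with at most $N$ vertices and at most $N^2/16^h$ edges, and let $0\le j\le N$. Put $\xi=16\lceil N/h\rceil$. In time polynomial in $N$, the question whether $\alpha(J)\ge j$ reduces to each of the following:

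- Turán's Clique with $\tau=2$, $k=0$ and this value of $\xi$;
- Turán's Independent Set with $t=1$ and $\xi-1<d<\xi$.

*Proof.* Split $V(J)$ into $B=\lceil N/h\rceil$ blocks of size at most $h$, some possibly empty. Put $a=\lceil N^{1/3}\rceil$. The numbers $2a-1$, $2a$ and $2a+1$ are pairwise coprime, and their product exceeds $N$.

For each $i\in[B]$ and each $p\in\{1,2a-1,2a,2a+1\}$, create a clique $W_{i,p}$. Its vertices are the pairs $(S,\sigma)$, where $S$ is an independent subset of block $i$ and $\sigma\in\mathbb Z/p\mathbb Z$. If $i=1$, keep only the pairs with $\sigma\equiv|S|$. If $i=B$, keep only those with $\sigma\equiv j$.

Add external edges between:

1. $(S,0)\in W_{i,1}$ and $(S',\sigma)\in W_{i,p}$, for $p\ne1$, if $S\ne S'$;
2. $(S,\sigma)\in W_{i-1,p}$ and $(S',\sigma')\in W_{i,p}$, if $\sigma'\not\equiv\sigma+|S'|\pmod p$;
3. $(S,0)\in W_{i,1}$ and $(S',0)\in W_{i',1}$, for $i\ne i'$, if $J$ has an edge between $S$ and $S'$.

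Call this graph $F$. Its independent transversals correspond to the independent sets of $J$ whose size is congruent to $j$ modulo every $p$; the second coordinates record the partial sums of the sizes. By the Chinese remainder theorem, these are exactly the independent sets of size $j$.

There are $K=4B=\xi/4$ cliques. Each has size $O(2^hN^{1/3})$, which is at most $\xi/2$. There are $O(4^hN^{5/3})$ edges of types 1 and 2, and at most $4^he(J)$ of type 3. Since $4^h\le N^{1/5}$, for large $N$ we get
$$E\le N^2/4^h+O(N^{28/15})\le2N^2/h^2\le\xi^2/4 .$$

Apply the embedding of Section 5.1 with $R=\xi+3$. By (8), $\xi\le E'\le\xi^2/2$.

For Turán's Clique, take $G=\overline H$, $r=R-1=\xi+2$ and $\ell=R+1$. Then $\tau=2$. Since $n=r\xi+(\xi+1)$, we have $\lfloor n/r\rfloor=\xi$. Moreover,
$$e(H)=r\binom\xi2+\binom\xi2+E'\le r\binom\xi2+(\xi+1)\xi .$$
By (2), the instance is valid with $k=0$.

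For Turán's Independent Set, take $H$ itself. Its average degree $d$ satisfies
$$\frac n{d+1}=\frac{(R\xi+1)^2}{R\xi^2+1+2E'}.$$
This is at most $R$ because $E'\ge\xi$, and greater than $R-1$ because $2E'\le\xi^2$. So the instance with $t=1$ asks exactly whether $\alpha(H)\ge R+1$. Finally, $\xi<n/R\le d+1<n/(R-1)<\xi+1$. ∎

We now prove Theorem 5. By Lemma 9, the same argument covers both problems.

For (a) and (b), we use the supposed compression to solve Independent Set recursively on graphs with at most $N$ vertices. Let $T(N)$ be the running time. The integer $h$ is chosen below. Instances with $N$ below a suitable constant are solved directly.

While some vertex has degree greater than $N/16^h$, branch on it. Either delete it, or delete its closed neighbourhood and lower the target by one. Each path of the branching tree has length at most $N$ and uses the second option at most $16^h$ times. So there are at most $(N+1)^{16^h}$ leaves.

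The graph at each leaf has at most $N^2/16^h$ edges. If its target lies outside $[0,N]$, the answer is immediate. Otherwise apply Lemma 9 and then the compression, and solve the result recursively. Provided that the result has at most $N/2$ vertices, we obtain
$$T(N)\le(N+1)^{16^h}\big(N^{O(1)}+T(\lfloor N/2\rfloor)\big). \tag{10}$$

**(a)** Suppose the compression produces at most $A\xi$ vertices, where $A\ge1$ is a constant. Take $h=\lceil64A\rceil$. For large $N$ we have $A\xi\le32AN/h\le N/2$. Since $h$ is constant, (10) gives $T(N)=N^{O(\log N)}$. The claim follows because Independent Set is NP-complete.

**(b)** Fix $0<\eta<2/5$ and take $h=\lfloor(\eta/4)\log N\rfloor$. Then $16^h\le N^\eta$ and $\xi\log\xi=O_\eta(N)$. The compression therefore produces $o(N)$ vertices, which is at most $N/2$ for large $N$. By (10), $T(N)=2^{O(N^\eta\log N)}$. Since $\eta$ can be arbitrarily small, the claim follows from NP-completeness.

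**(c)** For an arbitrary large graph $J$, Lemma 9 applies with $h=1$ and $N=4|V(J)|$, and gives $\xi=O(|V(J)|)$. The standard reduction turns a CNF formula of length $L$ into an Independent Set instance on $O(L)$ vertices. Composing the two reductions proves the claim. ∎

## 6. What remains open

Theorem 2 improves on Theorem 1 once $\xi$ exceeds a constant multiple of $\log^2\kappa$. I do not know whether its logarithmic factor can be removed. For $\tau=2$ and $k=0$, a gap remains between the conditional lower bound of order $\xi\log\xi$ vertices and the upper bound $O(\xi^{3/2}\log\xi)$.

## References

1. F. V. Fomin, P. A. Golovach, D. Sagunov, K. Simonov. Turán's theorem through algorithmic lens. arXiv:2307.07456.
2. J. Hou, X. Liu, H. Zhao. A criterion for Andrásfai–Erdős–Sós type theorems and applications. arXiv:2401.17219.
3. S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, §2.5. This discusses the October 2026 preprints of OpenAI and of Claude (Anthropic) on ETH.
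4. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
5. M. Xiao, H. Nagamochi. Exact algorithms for maximum independent set. *Inf. Comput.* 255 (2017).
6. R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23 (1990).
7. P. Erdős. On the graph theorem of Turán. *Mat. Lapok* 21 (1970).
8. C. Ebenegger, P. L. Hammer, D. de Werra. Pseudo-Boolean functions and stability of graphs. *Ann. Discrete Math.* 19 (1984).
9. K. Popielarz, J. Sahasrabudhe, R. Snyder. A stability theorem for maximal $K_{r+1}$-free graphs. arXiv:1608.04675.
10. T. Kelly, L. Postle. Improving the Caro–Wei bound and applications to Turán stability. arXiv:2407.17363.
11. H. Dell, D. Marx. Kernelization of packing problems. SODA 2012.
12. P. Traxler. The time complexity of constraint satisfaction. IWPEC 2008.
13. Y. Chen, J. Flum, M. Müller. Lower bounds for kernelizations and other preprocessing procedures. *Theory Comput. Syst.* 48 (2011).
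14. A. Waksman. A permutation network. *J. ACM* 15 (1968).
15. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015, Chapter 13.
16. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61 (2014).
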